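\documentclass[oneside,11pt]{amsbook}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\re}{Re}

\title{Symmetries, Flowers, and the Enumeration of Unlabeled Graphs of Bounded Clique-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frontmatter
\maketitle

\chapter*{Abstract}
The unlabeled graphs in any class of bounded clique-width that is definable in counting monadic second-order logic can be counted exactly in polynomial time, with an exponent independent of the class. They can also be sampled exactly uniformly in expected polynomial time. This solves the enumeration problem for unlabeled partial $k$-trees for every $k$, and for every minor-closed class that excludes a planar graph.

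\chapter*{Preface}
Burnside's lemma expresses a number of unlabeled graphs on $n$ vertices as a sum over $e^{\Theta(\sqrt n)}$ cycle types. Such a sum is not an answer in the sense of Wilf \cite{wilf}, who asked for an algorithm polynomial in $n$. For the class of all graphs, the existence of such an algorithm is a well-known open problem \cite{pak}. For smaller classes, algorithms have been found one at a time, each from a decomposition peculiar to the class. Gainer \cite{gainer} found one for $k$-trees by means of $\Gamma$-species. The subgraphs of $k$-trees, which are the graphs of tree-width at most $k$, are much harder. Such a graph has many completions to a $k$-tree, and its automorphisms need not preserve any of them. Even the labeled problem was solved only recently, by Zou, Wang, Chang, Wang and Ku\v{z}elka \cite{zou}.

We prove a general theorem (Theorem~\ref{thm:main}). \emph{If a class of graphs has bounded clique-width and is definable in counting monadic second-order logic, then the number of its unlabeled members with $n$ vertices can be computed with $O(n^7)$ arithmetic operations on integers of $O(n^2)$ bits.} The class affects only the implied constants. These are enormous, so the theorem settles the complexity of the problem without producing numerical tables.

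The proof counts triples consisting of a graph, an automorphism, and a vertex. Each triple is cut canonically into parts which the automorphism permutes. The number of parts cannot be bounded, but we show that they can be arranged in a circle on which they interact in one of boundedly many ways. We also show that a short summary of the parts suffices to recognize the canonical cut.

Chapter~\ref{c:framed} sets up the $\Gamma$-species to which the parts belong and states the results we quote from logic. Chapter~\ref{c:flowers} constructs the cuts. Chapter~\ref{c:count} derives functional equations and the main theorem. The appendix contains the operation count and the sampler.

\mainmatter

\chapter{The species of framed graphs}\label{c:framed}

\section{Introduction}
Graphs are finite, simple and nonempty. We work with the rank-width of Oum and Seymour \cite{os}, who showed that a class has bounded rank-width if and only if it has bounded clique-width.

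A \emph{connectivity function} on a finite set $V$ is a function $f$ from the subsets of $V$ to the nonnegative integers such that $f(\varnothing)=0$, $f(X)=f(V\setminus X)$, and
\begin{equation}\label{eq:sub}
f(X\cap Y)+f(X\cup Y)\le f(X)+f(Y).
\end{equation}
Replacing $Y$ by its complement gives
\begin{equation}\label{eq:posi}
f(X\setminus Y)+f(Y\setminus X)\le f(X)+f(Y).
\end{equation}
In particular, $f$ is at most $f(X)+f(Y)$ on each of $X\cap Y$, $X\cup Y$ and $X\setminus Y$.

\begin{definition}
The \emph{cut-rank} $\rho_G(X)$ of a set $X$ of vertices of a graph $G$ is the rank over $\F$ of the adjacency matrix between $X$ and its complement. The graph has \emph{rank-width} at most $k$ if its vertices are the leaves of a tree of maximum degree at most three, each edge of which splits them into two sets of cut-rank at most $k$.
\end{definition}

Cut-rank is a connectivity function \cite{os}, and rank-width does not increase on passing to an induced subgraph.

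\begin{observation}\label{obs:bal}
If $G$ has rank-width at most $k$ and $B$ is a set of at least two vertices, then some $Z$ with $\rho_G(Z)\le k$ satisfies $|B|/3\le|B\cap Z|\le 2|B|/3$.
\end{observation}

Otherwise we could direct each edge of the tree toward the side holding more than two thirds of $B$, and no node could be a sink.

\section{Framed graphs}
When we cut a set of vertices out of a graph, we must remember how it was attached.

\begin{definition}
A \emph{framed graph} $H$ of \emph{rank} $r$ is a graph $\underline H$ on a set $V$ with a map $c:V\to\F^r$ whose image spans $\F^r$. For $X\subseteq V$, let $\Omega(X)\subseteq\F^X$ be spanned by the coordinates of $c|_X$ and the indicators of the sets $N(w)\cap X$ for $w\in V\setminus X$, where $N(w)$ is the neighborhood of $w$. Put $\rho_H(X)=\dim\Omega(X)$.

A \emph{frame} of $X$ is an ordered basis of $\Omega(X)$, regarded as a map $X\to\F^{\rho_H(X)}$. A \emph{piece} of $H$ is the subgraph induced on a nonempty set $X$, together with a frame of $X$.
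\end{definition}

Ordinary graphs are the framed graphs of rank zero. A piece is again a framed graph, and the spaces $\Omega(X)$ are the same whether computed in the piece or in $H$. Thus a piece of a piece is a piece, and if $H$ is a piece of a graph $G$ then $\rho_H$ is a restriction of $\rho_G$. We also have $\rho_H(X)\le\rho_{\underline H}(X)+r$.

The group $\Gamma_r=GL_r(\F)$ acts on framed graphs of rank $r$ by replacing $c$ with $\gamma\circ c$. This action commutes with relabeling, so these graphs form a $\Gamma_r$-species in the sense of \cite{gainer}.

\section{Symmetries and their generating functions}

\begin{definition}
A \emph{symmetry} is a pair $(H,\sigma)$, where $\sigma$ is an automorphism of $\underline H$ and $c\circ\sigma=\gamma\circ c$ for some $\gamma\in\Gamma_r$. The element $\gamma$ is unique and is called the \emph{twist}. A \emph{pointed symmetry} $(H,\sigma,v)$ has in addition a distinguished vertex $v$.
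\end{definition}

The map $\sigma$ carries $\Omega(X)$ onto $\Omega(\sigma X)$, so it preserves $\rho_H$. It need not fix $v$. We write $O$ for the orbit of $v$ and $m$ for its length, and we identify $O$ with $\Z_m$ by $x\mapsto\sigma^xv$. This use of a distinguished vertex is the cycle pointing of Bodirsky, Fusy, Kang and Vigerske \cite{bfkv}.

For a family $\mathcal F$ of structures closed under isomorphism, put
\[
W_{\mathcal F}(x)=\sum_{n\ge1}\#\{\text{members of $\mathcal F$ with vertex set }[n]\}\,\frac{x^n}{n!}.
\]
For the symmetries of rank $r$ and twist $\gamma$, this is the $\gamma$ term of the $\Gamma_r$-cycle index evaluated at $p_i=x^i$. An unlabeled graph $G$ has $n!/|\mathrm{Aut}\,G|$ labelings, each with $|\mathrm{Aut}\,G|$ automorphisms. Hence:

\begin{observation}\label{obs:burnside}
Each unlabeled graph with $n$ vertices gives exactly $n!$ symmetries on $[n]$. If $\mathcal F$ consists of all symmetries of the graphs in a class $\C$, then $W_{\mathcal F}$ is the ordinary generating function $\widetilde\C(x)$ of the unlabeled members of $\C$.
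\end{observation}

\section{Dissections and templates}

\begin{definition}
A \emph{dissection} of $(H,\sigma,v)$ is a partition of its vertices into at least two nonempty parts which are permuted by $\sigma$. A \emph{presentation} of the dissection is a list $X_1,\dots,X_s$ containing one part from each orbit of parts, with $v\in X_1$, together with a frame $c_i$ of each $X_i$.
\end{definition}

Let $e_i$ be the length of the orbit of $X_i$ and let $r_i=\rho_H(X_i)$. Then the dissection has exactly
\begin{equation}\label{eq:d}
d=(s-1)!\,\prod_{i\ge2}e_i\,\prod_{i\ge1}|\Gamma_{r_i}|
\end{equation}
presentations. In a presentation, the piece $(X_i,c_i)$ with the map $\sigma^{e_i}$ is a symmetry, of twist $\gamma_i$, say. We call these $s$ symmetries the \emph{constituents}, and we point the first at $v$. For $0\le j<e_i$, the \emph{slot} $(i,j)$ is the part $\sigma^jX_i$ with the frame $c_i\circ\sigma^{-j}$.

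Write $c_y$ for the frame of a slot $y$. The adjacency matrix between distinct slots $y$ and $z$ has its columns in $\Omega(y)$ and its rows in $\Omega(z)$. So there is a unique bilinear form $\beta_{yz}$ such that $u\in y$ and $w\in z$ are adjacent exactly when $\beta_{yz}(c_y(u),c_z(w))=1$. There is also a unique linear map $\lambda_y$ with $c=\lambda_y\circ c_y$ on $y$.

\begin{definition}
The \emph{template} $T$ of a presentation consists of $r$, $\gamma$, the triples $(e_i,r_i,\gamma_i)$, the forms $\beta_{yz}$ and the maps $\lambda_y$. We write $d(T)$ for the number \eqref{eq:d}.
\end{definition}

Since frames span, the adjacency matrix between two disjoint unions of slots has the same rank as the corresponding block matrix of forms. This rank therefore depends only on $T$.

\begin{lemma}\label{lem:assembly}
Let $T$ be a template. Any symmetries $(H_i,\pi_i)$ of ranks $r_i$ and twists $\gamma_i$, the first of them pointed, are the constituents of a presented pointed symmetry with template $T$. This \emph{assembly} is unique up to isomorphism. If the constituents range over isomorphism-closed families $\mathcal F_1,\dots,\mathcal F_s$, then the assemblies, taken with their presentations, have generating function $\prod_iW_{\mathcal F_i}(x^{e_i})$.
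\end{lemma}

\begin{proof}
The construction is forced. Put a copy $H_i\times\{j\}$ in each slot $(i,j)$, join the slots by the forms $\beta_{yz}$, and define $c$ by the maps $\lambda_y$. Let $\sigma(u,j)=(u,j+1)$ for $j<e_i-1$, and let $\sigma(u,e_i-1)=(\pi_iu,0)$. As $\sigma$ moves a vertex to the next slot, its frame value is unchanged, except at the last step, where it is multiplied by $\gamma_i$.

We require that adjacency between slots be symmetric and $\sigma$-invariant, that $c\circ\sigma=\gamma\circ c$, that $c$ span, and that each $c_y$ be a frame of its slot. Because each $c_y$ spans, the first conditions are identities among the matrices in $T$. The map $c$ spans when the images of the $\lambda_y$ do. The map $c_y$ is a frame when the coordinates of $\lambda_y$ and the functionals $\beta_{yz}(\,\cdot\,,w)$, over all $z$ and all vectors $w$, span the dual of its target. All these conditions concern $T$ alone, and they hold because $T$ comes from some presentation.

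Now let the constituents have sizes $n_i$, and put $n=\sum e_in_i$. Choose constituents on the sets $[n_i]$ and label their assembly in one of $n!$ ways. Each presented structure on $[n]$ arises $\prod n_i!$ times, once for each numbering of the sets $X_i$. This gives the product formula.
\end{proof}

\section{Logical types}\label{s:types}
A formula of \emph{counting monadic second-order logic} (CMSO) may quantify over vertices and sets of vertices. It may test equality, membership, adjacency, vertex colors, and the size of a set modulo a fixed integer. A class is \emph{definable} if it consists of all the graphs satisfying some CMSO sentence.

We regard a framed graph with a list of distinguished vertex sets as a vertex-colored graph. For fixed $r$ and $j$, the condition $\rho_H(X)\le j$ is definable. It says that among any $j+1$ vertices of $X$ there is a nonempty subset whose values under $c$ sum to zero and in which every vertex outside $X$ has an even number of neighbors.

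Fix a quantifier rank $q$ and a finite set of moduli. The \emph{type} of a colored graph is the set of sentences within these limits which it satisfies. For each finite set of colors there are finitely many types. We use two standard theorems.

\begin{theorem}[Feferman--Vaught composition; see \cite{ce,mak}]\label{thm:fv}
Form a colored graph from the disjoint union of colored graphs $A_1,\dots,A_t$ by adding edges between different $A_i$ and recoloring. Suppose that the rules for doing so depend only on the old colors of the vertices concerned and on the indices of the $A_i$ containing them. Then the type of the result depends only on the rules and the types of the $A_i$.
\end{theorem}

\begin{theorem}[{\cite{cmr,ho}; see \cite[Chapter 6]{ce}}]\label{thm:mc}
For a fixed CMSO sentence and a fixed $w$, one can decide in time $O(n^3)$ whether an $n$-vertex colored graph of rank-width at most $w$ satisfies the sentence.
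\end{theorem}

In particular, the type of such a graph can be computed in cubic time.

\chapter{Invariant dissections}\label{c:flowers}

\section{Introduction}
Decompositions definable in logic are constructed in \cite{bp} for tree-width and in \cite{sie} for clique-width. Grohe and Schweitzer \cite{gs} construct canonical decompositions for bounded rank-width, which attain invariance by holding many alternatives at once. To count, we need a single invariant dissection, chosen from a short list of templates and recognizable from its constituents.

\begin{example}\label{ex:cycle}
Let $\sigma$ rotate a cycle of prime length $p$ by $b\not\equiv0$ steps. The only dissection has $p$ singleton parts. They become simple to describe once $\sigma^xv$ is placed at position $bx$ on a circle.
\end{example}

We shall show that a similar circle exists for every automorphism of a graph of bounded rank-width. Related ring-like structure appears in the work of DeVos and Mohar on vertex-transitive graphs \cite{dm}. We borrow the words \emph{flower} and \emph{petal} from Oxley, Semple and Whittle \cite{osw}. Cutting along the circle increases the ranks of the parts, so we begin with a second dissection which brings them down again. Throughout, $k\ge1$.

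\section{Atoms}
Let $H$ be a piece, with vertex set $V$ and rank $r$, of a graph $G$ of rank-width at most $k$. Write $\rho=\rho_G$.

Call $F\subseteq V$ \emph{closed} if $\rho(X)>\rho(F)$ whenever $F\subsetneq X\subseteq V$. For $A\subseteq V$, the sets minimizing $\rho$ between $A$ and $V$ are preserved under union by \eqref{eq:sub}. The largest of them, $\cl A$, is closed. If $F\supseteq A$ is closed, then $\rho(F\cap\cl A)\ge\rho(\cl A)$. Hence $\rho(F\cup\cl A)\le\rho(F)$, and so $\cl A\subseteq F$. Thus $\cl A$ is the least closed set containing $A$, and intersections of closed sets are closed.

\begin{definition}
A closed set is \emph{irreducible} if it is not the union of two closed proper subsets. Two vertices are equivalent if they lie in the same maximal irreducible sets. The equivalence classes are the \emph{atoms} of $H$.
\end{definition}

\begin{theorem}\label{thm:atoms}
There are at most $2^{2^r}$ atoms, and each atom $X$ has $\rho_H(X)\le3k$. Every symmetry of $H$ permutes the atoms. For fixed $r$, the property of being an atom is definable.
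\end{theorem}

\begin{proof}
A closed proper subset of a closed set $F$ has smaller rank than $F$. By induction, $F$ is a union of at most $2^{\rho(F)}$ irreducible sets. Apply this to $F=V$. An irreducible set covered by finitely many closed sets lies in one of them. So there are at most $2^r$ maximal irreducible sets, and they cover $V$. This bounds the number of atoms.

Next we show that a closed set $F$ with $\rho(F)>3k$ is reducible, using the splitting argument of \cite{os}. Choose a set $B$ of $\rho(F)$ vertices of $G$ outside $F$ whose neighborhoods in $F$ are linearly independent. Take $Z$ as in Observation~\ref{obs:bal}. Then $\rho(F\cup Z)\ge|B\setminus Z|>k\ge\rho(Z)$, so \eqref{eq:sub} gives $\rho(F\cap Z)<\rho(F)$. Likewise $\rho(F\setminus Z)<\rho(F)$. The closures of these two sets are proper subsets of $F$ and cover it.

Let $F$ and $F'$ be distinct maximal irreducible sets. Since $F'=(F\cap F')\cup\cl(F'\setminus F)$ and $F\cap F'\ne F'$, we have $\cl(F'\setminus F)=F'$. For any $A\subseteq F$, the set $F'\setminus A$ contains $F'\setminus F$, so $\rho(F'\setminus A)\ge\rho(F')$. Now \eqref{eq:posi} gives
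\[
\rho(A\setminus F')\le\rho(A).
\]
An atom is obtained by intersecting some maximal irreducible sets, one of which we call $F$, and then removing the others one at a time. The intersection is a closed subset of $F$, so it has rank at most $3k$. No removal increases the rank.

Finally, atoms are determined by $\rho_H$, so symmetries permute them. Closed sets have rank at most $r$, so the definitions involve only the conditions $\rho_H(X)\le j$ with $j\le r$.
\end{proof}

\section{Windings}
In this section $m\ge2$, and $f$ is a translation-invariant connectivity function on $\Z_m$.

\begin{definition}
A \emph{winding} of \emph{modulus} $e\ge2$ is a surjective homomorphism $\chi:\Z_m\to\Z_e$. Its \emph{arcs} are the preimages of cyclic intervals of $\Z_e$. Its \emph{width} $\|\chi\|$ is the largest value of $f$ on an arc.
\end{definition}

Let $h(\ell)$ be the value of $f$ on the preimage of an interval of $\ell$ elements. Then $h(0)=0$ and $h(\ell)=h(e-\ell)$. Applying \eqref{eq:sub} to an interval and its shift by one shows that $h$ is concave. Hence $\|\chi\|=h(\lfloor e/2\rfloor)$. Since $h$ takes integer values, it is constant on $L\le\ell\le e-L$ whenever $\|\chi\|\le L$.

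We find a winding of small width by Fourier analysis. For $A\subseteq\Z_m$ and a character $\psi$, put $\mu(A)=|A|/m$ and $\widehat A(\psi)=\frac1m\sum_{u\in A}\psi(u)$. Define
\[
\eta_0=\tfrac13,\qquad \eta_{i+1}=\eta_i^3/4,\qquad \varepsilon=\eta_k^3/10,\qquad K=\lceil24k/\varepsilon\rceil .
\]

\begin{lemma}\label{lem:fourier}
Suppose that $f$ is at most $k$ on some set of density between $1/3$ and $2/3$. Then there are a set $Y$ and a character $\psi\ne1$ with $f(Y)\le2k$ and $|\widehat Y(\psi)|\ge\varepsilon$.
\end{lemma}

\begin{proof}
Let $\kappa_i$ be the minimum of $f$ on sets of density in $[\eta_i,1-\eta_i]$. Then $k\ge\kappa_0\ge\kappa_1\ge\dots\ge0$, so $\kappa_i=\kappa_{i+1}$ for some $i\le k$. Put $\eta=\eta_i$ and $\kappa=\kappa_i$. Call a set \emph{large} if its density is at least $\eta^3/4$. Call it \emph{tight} if it and its complement are large and its $f$-value is $\kappa$. By \eqref{eq:sub} and the minimality of $\kappa$, we have the following rule.

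\smallskip
$(*)$ If $X$ and $X'$ are tight, and both $X\cap X'$ and the complement of $X\cup X'$ are large, then $X\cap X'$ and $X\cup X'$ are tight.
\smallskip

Choose a tight set $A$ of density $\alpha\in[\eta,1-\eta]$, and write $A^c$ for its complement. We may assume that $|\widehat A(\psi)|<\varepsilon$ for all $\psi\ne1$, since otherwise $Y=A$ will do.

Say that $x$ \emph{splits} a set $X$ if both $X\cap(A+x)$ and $X\setminus(A+x)$ have density at least $\eta\mu(X)/2$. For uniformly random $x$, the density of $X\cap(A+x)$ has mean $\alpha\mu(X)$. By Parseval's identity its variance is
\[
\sum_{\psi\ne1}|\widehat A(\psi)|^2|\widehat X(\psi)|^2\le\varepsilon^2\mu(X).
\]
If $\mu(X)\ge\eta^2/2$, then Chebyshev's inequality shows that $x$ fails to split $X$ with probability at most $8\varepsilon^2/\eta^4<\eta^2/12$.

Choose $x_0$ which splits both $A$ and $A^c$. Put $B=A\cap(A+x_0)$ and $M=A\setminus B$. Both have density at least $\eta^2/2$, and $B$ is tight by $(*)$. Call $x$ \emph{good} if it splits both $B$ and $A^c$. At most a fraction $\eta^2/6$ of all $x$ are not good.

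Let $x$ be good, and let $X$ be $A+x$ or its complement. The sets $X\cap B$ and $A^c\setminus X$ are large. By $(*)$, the set $X\cap A$ is tight, and by $(*)$ again so is $(X\cap A)\cup B=B\cup(X\cap M)$. Divide $M$ into \emph{cells}, placing two elements in the same cell when no $A+x$ with $x$ good separates them. The tight sets between $B$ and $A$ are preserved under union and intersection. Therefore $B\cup Y$ is tight for every union $Y$ of cells, and
\[
f(Y)\le f(B\cup Y)+f(B)\le2k .
\]

It remains to choose $Y$. Pick a representative of each cell, and let $u^*$ represent the cell of $u$. For good $x$, we have $u-x\in A$ exactly when $u^*-x\in A$. So Parseval's identity gives
\[
\sum_{\psi\ne1}|\widehat A(\psi)|^2\,|\psi(u)-\psi(u^*)|^2\le\eta^2/6 .
\]
The weights $|\widehat A(\psi)|^2$ here sum to $\alpha(1-\alpha)\ge\eta/2$. Hence for some $\psi\ne1$ the mean of $|\psi(u)-\psi(u^*)|^2$ over $u\in M$ is at most $1$. Equivalently, the mean of $\re\bigl(\psi(u)\overline{\psi(u^*)}\bigr)$ is at least $1/2$. Summing over the cells $E$, we get
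\[
\sum_E|\widehat E(\psi)|\ge\mu(M)/2\ge\eta^2/4 .
\]
Select cells according to the sign of the real part, or of the imaginary part, of $\widehat E(\psi)$. One of the four selections has a union $Y$ with $|\widehat Y(\psi)|\ge\eta^2/16\ge\varepsilon$.
\end{proof}

\begin{theorem}\label{thm:winding}
Under the hypothesis of Lemma~\ref{lem:fourier}, some winding has width at most $K$.
\end{theorem}

\begin{proof}
For $\xi:\Z_m\to\mathbb R$, put
\[
\Phi(\xi)=\int_{-\infty}^\infty f(\{u:\xi(u)>t\})\,dt .
\]
This is the Lov\'asz extension of $f$, which is convex because $f$ is submodular \cite{lov}. It is positively homogeneous, and it is even because $f$ is symmetric. So $\Phi$ is a seminorm, and $\Phi(1_X)=f(X)$.

With $Y$ and $\psi$ as in the lemma,
\[
\frac1m\sum_{y\in\Z_m}\psi(-y)\,1_{Y-y}=\overline{\widehat Y(\psi)}\,\psi .
\]
Thus $\re\psi$ is a real combination of translates of $1_Y$, with coefficients whose absolute values sum to at most $1/\varepsilon$. It follows that $\Phi(\re\psi)\le2k/\varepsilon$.

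Write $\psi(u)=\exp(2\pi i\chi(u)/e)$ for a winding $\chi$ of modulus $e$. For $0<t<1/2$, the set $\{\re\psi>t\}$ is the preimage of an interval. The length $\ell$ of this interval is at least $2\lfloor e/6\rfloor+1$ and at most $\lceil e/2\rceil$, so $e/6\le\ell\le5e/6$. Concavity gives $h(\ell)\ge\|\chi\|/6$. Hence $\|\chi\|/12\le\Phi(\re\psi)\le2k/\varepsilon$.
\end{proof}

\section{Flowers}\label{s:flowers}
From now on we use the constants
\[
L=6K,\qquad D=10L^2,\qquad R=D+3k,\qquad g=|\Gamma_R| .
\]
They depend only on $k$. Every element of $\Gamma_r$ with $r\le R$ has order dividing $g$.

Let $(H,\sigma,v)$ be a pointed symmetry whose orbit $O=\Z_m$ has $m\ge2$. For the rest of the chapter, cut-ranks are taken in $\underline H$. For $A\subseteq O$, put
\begin{equation}\label{eq:f}
f(A)=\min\{\rho_{\underline H}(X):X\cap O=A\}.
\end{equation}
Applying \eqref{eq:sub} to minimizers shows that $f$ is a connectivity function, and it is translation-invariant. If $\underline H$ has rank-width at most $k$, then Observation~\ref{obs:bal} and Theorem~\ref{thm:winding} supply a winding of width at most $K$.

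The minimizers in \eqref{eq:f} are preserved under intersection. Let $\Lambda(A)$ be the smallest. Then $\sigma\Lambda(A)=\Lambda(A+1)$.

\begin{lemma}\label{lem:lambda}
Let $A,B\subseteq O$.
\begin{enumerate}
\item If $A\subseteq B$, then $\Lambda(A)\subseteq\Lambda(B)$.
\item If $A\cap B=\varnothing$, then $\Lambda(A)\cap\Lambda(B)=\varnothing$.
\item If $f(A\cap B)+f(A\cup B)=f(A)+f(B)$, then $\Lambda(A\cup B)=\Lambda(A)\cup\Lambda(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{eq:sub} and \eqref{eq:posi} to $\Lambda(A)$ and $\Lambda(B)$. In (1), their intersection is a minimizer for $A$. In (2), the difference $\Lambda(A)\setminus\Lambda(B)$ is a minimizer for $A$. In (3), their union is a minimizer for $A\cup B$, and it lies in $\Lambda(A\cup B)$ by (1).
\end{proof}

\begin{definition}\label{def:flower}
Let $\chi$ be a winding of modulus $e$ and width at most $L$. Write $\Lambda[i,j]=\Lambda(\chi^{-1}\{i,\dots,j\})$. The \emph{petals} of the \emph{flower} of $\chi$ are the sets
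\[
P_j=\begin{cases}\Lambda[j,j]&\text{if }e\le10L,\\ \Lambda[j-L,j]\setminus\Lambda[j-2L,j-1]&\text{if }e>10L,\end{cases}\qquad j\in\Z_e .
\]
Its \emph{center}, which may be empty, consists of the vertices in no petal.
\end{definition}

\begin{theorem}\label{thm:flower}
The petals are disjoint, $P_j\cap O=\chi^{-1}(j)$, and $\sigma P_j=P_{j+\chi(1)}$. The center and every union of cyclically consecutive petals have cut-rank at most $D$.
\end{theorem}

\begin{proof}
The two identities are immediate. The center has the same cut-rank as the union of all petals. If $e\le10L$, then the petals are disjoint by Lemma~\ref{lem:lambda}(2), and any union of them has cut-rank at most $eL\le D$.

Suppose $e>10L$, and put $Y_j=\Lambda[j-L,j]$. Recall that $h$ is constant on $[L,e-L]$. By Lemma~\ref{lem:lambda}(3) and induction,
\[
Y_i\cup\dots\cup Y_j=\Lambda[i-L,j]\qquad(0\le j-i<e-2L).
\]
These unions have cut-rank at most $L$, and $P_j=Y_j\setminus(Y_{j-L}\cup\dots\cup Y_{j-1})$. Distinct petals at cyclic distance at most $L$ are therefore disjoint. At greater distance even the sets $Y_j$ are disjoint, by Lemma~\ref{lem:lambda}(2).

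For $0\le j-i<\lceil e/2\rceil$, we claim that
\[
P_i\cup\dots\cup P_j=(Y_i\cup\dots\cup Y_j)\setminus(Y_{i-L}\cup\dots\cup Y_{i-1}).
\]
A vertex of the right side lies in $P_t$ for the first $t\in[i,j]$ such that it lies in $Y_t$. Conversely, let $t\in[i,j]$ and $t'\in[i-L,i-1]$. Then $0<t-t'<e-L$. So either $t'$ is one of the $L$ predecessors of $t$, or their cyclic distance exceeds $L$. In both cases $P_t$ misses $Y_{t'}$, which proves the claim.

Such unions have cut-rank at most $2L$. Any union of consecutive petals is made of at most two of them, so it has cut-rank at most $4L\le D$.
\end{proof}

\section{Competing windings}
Many windings may have small width; in a complete graph they all do. The next lemma limits the comparisons needed to choose among them.

\begin{lemma}\label{lem:compete}
Let $\chi$ and $\chi'$ be windings of width at most $K$, with moduli $e$ and $e'$. If $e'$ does not divide $eg$, then $f(\chi^{-1}(I))\le L$ for every subset $I$ of $\Z_e$.
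\end{lemma}

\begin{proof}
Consider the flower of $\chi$. The map $\sigma^e$ preserves each petal $P$. It acts linearly on the space $\Omega(P)$ formed in $\underline H$, which has dimension at most $D$. So $\sigma^{eg}$ acts trivially on that space. For any multiple $z$ of $eg$ and any $u\in P$, the vertices $u$ and $\sigma^zu$ therefore have the same neighbors outside $P$. Consequently the map which is $\sigma^z$ on $P$ and the identity elsewhere is an automorphism of $\underline H$.

Since $\chi'(1)$ is a unit, $\chi'(eg)\ne0$. We can thus choose $z$ so that $\chi'(z)$ has a representative between $e'/3$ and $e'/2$. Let $\theta$ act as $\sigma^z$ on the petals $P_j$ with $j\notin I$, and as the identity elsewhere. It is a product of automorphisms preserving $O$, so it preserves $f$.

For $t=0,1,2$, let $A_t$ be the preimage under $\chi'$ of the integers in $[te'/3,(t+1)e'/3)$. Then $A_t$ and $A_t+z$ are disjoint, so
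\[
A_t\cap\theta(A_t)=A_t\cap\chi^{-1}(I).
\]
The value of $f$ on this set is at most $2K$. The three such sets have union $\chi^{-1}(I)$, and so $f(\chi^{-1}(I))\le6K=L$.
\end{proof}

\chapter{The enumeration of definable classes}\label{c:count}

\section{Introduction}
Unlabeled trees were counted by Otter \cite{otter}, unlabeled $2$-trees by Harary and Palmer \cite{hp}, and general $k$-trees in \cite{gainer,gg}. Other classes of bounded tree-width which have been treated include outerplanar graphs \cite{outer}, series-parallel graphs \cite{dfkkr}, and chordal graphs of bounded tree-width \cite{cr}. The graphs of rank-width at most one are counted in \cite{cfl}. Sun \cite{sun} counts all unlabeled chordal graphs, by a sum over cycle types.

The closest predecessor of our theorem is that of Zou et al.\ \cite{zou}. They count and sample the \emph{labeled} graphs of bounded tree-width with a given monadic second-order property, by choosing a separator which can be recognized from logical types. We follow the same principle. Their choice, however, depends on the least label, and is not preserved by automorphisms. We know of no earlier polynomial-time count of unlabeled graphs of tree-width at most $k$ for general $k$. For rank-width at most $k$, we know of none even in the labeled case.

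Throughout this chapter $\C$ is defined by a CMSO sentence $\varphi$, and its members have rank-width at most $k$. We take the moduli of Section~\ref{s:types} from $\varphi$. We take $q$ large enough to express $\varphi$ and the following finitely many properties of sets in framed graphs of rank at most $R$:
\begin{itemize}
\item $X$ is an atom, and $X$ is a singleton;
\item $f(A)\le j$, for each $j\le L$, with $O$ given as a distinguished set;
\item $f(A)\le L$, $f(A')\le L$ and $X=\Lambda(A)\setminus\Lambda(A')$, again with $O$ given.
\end{itemize}
None of these formulas mentions $\sigma$.

\section{The canonical dissection}

\begin{definition}
A framed graph is \emph{admissible} if it has rank at most $R$ and is isomorphic to a piece of a member of $\C$. A symmetry is admissible if its framed graph is.
\end{definition}

\begin{lemma}\label{lem:adm}
Whether a framed graph of given rank is admissible depends only on its type.
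\end{lemma}

\begin{proof}
Let $H$ be a piece of $G\in\C$. For each vertex $w$ outside $H$ there is a linear functional $\ell_w$ such that $w$ is adjacent to $u\in H$ exactly when $\ell_w(c(u))=1$. These functionals span the dual of $\F^r$. Replace $H$ by a framed graph $H'$ of the same type, attached by the same functionals. By Theorem~\ref{thm:fv} the new graph satisfies $\varphi$, and $H'$ is a piece of it.
\end{proof}

For a prime $p$ dividing $m$, let $m'$ be the largest divisor of $m$ prime to $p$. Define a winding of modulus $p$ and one of its arcs by
\[
\chi_{m,p}(x)=x/m'\bmod p,\qquad Q_{m,p}=\chi_{m,p}^{-1}\{0,\dots,\lfloor p/2\rfloor-1\}.
\]
Thus $\|\chi_{m,p}\|=f(Q_{m,p})$. The normalization ensures that
\begin{equation}\label{eq:restrict}
\chi_{m,p}(j+ey)=\chi_{m,p}(j)+\chi_{m/e,p}(y)\qquad\text{if }e\mid m\text{ and }p\nmid e .
\end{equation}

\begin{definition}
Let $(H,\sigma,v)$ be admissible, with $m\ge2$. If $\|\chi_{m,p}\|\le L$ for some prime $p\mid m$, the \emph{preferred winding} is $\chi_{m,p}$ for the least such $p$. Otherwise it is the first winding of width at most $K$ in the lexicographic order of the pairs $(e,\chi(1))$.
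\end{definition}

The preferred winding exists by Theorem~\ref{thm:winding}, and its width is at most $L$.

\begin{definition}\label{def:canon}
The \emph{canonical dissection} of an admissible pointed symmetry of rank $r$ with at least two vertices consists of:
\begin{enumerate}
\item[(a)] the atoms, if $r>3k$;
\item[(b)] $\{v\}$ and its complement, if $r\le3k$ and $m=1$;
\item[(c)] the petals of the preferred winding, and the center if it is nonempty, if $r\le3k$ and $m\ge2$.
\end{enumerate}
\end{definition}

By Theorems~\ref{thm:atoms} and~\ref{thm:flower}, this is a dissection. In case (a) there are at least two parts because each has rank less than $r$. In every case each part $X$ has $\rho_H(X)\le D+3k=R$, so all constituents are admissible.

\section{Schemes}

\begin{definition}
A \emph{scheme} is a template in which $r$ and all $r_i$ are at most $R$, together with one of the following tags.
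\begin{enumerate}
\item[(a)] The tag `atoms', allowed if $r>3k$ and there are at most $2^{2^R}$ slots.
\item[(b)] The tag `vertex', allowed if $r\le3k$, $s=2$ and $e_1=e_2=1$.
\item[(c)] A unit $a$ of $\Z_e$, where $e=e_1\ge2$. This is allowed if $r\le3k$, if either $s=1$ or $s=2$ and $e_2=1$, and if the following holds. When slot $(1,j)$ is placed at position $aj\in\Z_e$, every union of slots at consecutive positions has cut-rank at most $D$ in the underlying graph.
\end{enumerate}
\end{definition}

Each presentation of a canonical dissection determines a scheme. Its tag records the case of Definition~\ref{def:canon}, and in case (c) it is the value $\chi(1)$ of the preferred winding. A template with $e$ petals contains about $e^2$ forms, but few choices of them are possible.

\begin{lemma}\label{lem:schemes}
For each $e\ge1$ there are $O(e)$ schemes with $e_1=e$, and they can be listed in time $O(e^5)$.
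\end{lemma}

\begin{proof}
Put $\ell=2^D+1$. There are boundedly many schemes of kinds (a) and (b), and boundedly many of kind (c) with $e\le2\ell$. So fix $e>2\ell$ and a unit $a$.

Choose $b$ with $ab\equiv1\pmod e$, and put $\tau=\sigma^b$. For each integer $i$, the part $\tau^iX_1$ lies at position $i$. Give it the frame $c_1\circ\tau^{-i}$, which differs from its slot frame by a known power of $\gamma_1$. For $0<\delta<e$, the matrix $B_\delta$ of the form between $\tau^iX_1$ and $\tau^{i+\delta}X_1$ is then independent of $i$.

The adjacency between positions $0,-1,\dots,-(\ell-1)$ and positions $1,\dots,e-\ell$ has rank at most $D$. So does the block matrix $(B_{i+j})$, where $0\le i<\ell$ and $1\le j\le e-\ell$. Fix a position within the blocks, and let $x_\delta$ be the entry of $B_\delta$ there. The submatrix $(x_{i+j})$ has rank at most $D$ and more than $2^D$ rows, so two rows coincide. For some $t$ with $0<t<\ell$, it follows that
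\[
x_\delta=x_{\delta-t}\qquad(\ell\le\delta\le e-\ell).
\]
The sequence $x_1,\dots,x_{e-1}$ is thus determined by $t$ and its first and last $\ell$ terms. So there are boundedly many choices for all the $B_\delta$ together.

By $\sigma$-invariance, the rest of the template is determined by the twists, the maps $\lambda$ of the slots $(i,0)$, and the form between slots $(1,0)$ and $(2,0)$ when $s=2$. This leaves boundedly many candidates for each $a$. For each candidate, the conditions in the proof of Lemma~\ref{lem:assembly} and the cut-rank condition can be checked in time $O(e^4)$. By invariance, it is enough to test one interval of each length.
\end{proof}

\section{States}
We now specify what must be remembered about a constituent.

\begin{definition}
A \emph{test set} in $\Z_m$ is a set $A$ with $A+g=A$, or a translate of some $Q_{m,p}$. The \emph{state} of an admissible symmetry consists of its rank, its twist and the type of $H$. The \emph{state} of an admissible pointed symmetry consists of its rank, its twist, the number $m$, and the function assigning to each test set $A$ the type of $(H,O,A)$.
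\end{definition}

There are finitely many unpointed states. The empty set is a test set, so a pointed state $S$ determines the unpointed state $\overline S$ obtained by forgetting $v$.

\begin{lemma}\label{lem:states}
There are $O(m)$ pointed states with orbit length $m$.
\end{lemma}

\begin{proof}
At most $2^g$ sets satisfy $A+g=A$. The map $\sigma$ is an isomorphism from $(\gamma H,O,A)$ to $(H,O,A+1)$, so the twist and the type for $Q_{m,p}$ determine the types for all its translates. If $m$ has $\omega$ distinct prime factors, there are therefore at most $C^{1+\omega}$ states, for some constant $C$. Fewer than $C$ primes are less than $C$, so $C^\omega\le C^Cm$.
\end{proof}

Consider a scheme with template $T$, and states $S_1,\dots,S_s$ with the ranks and twists that $T$ prescribes, of which only $S_1$ is pointed. Assemble constituents having these states. Call the assembly \emph{correct} if it is admissible, its slots form its canonical dissection, and the tag is the one determined by that dissection.

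\begin{lemma}\label{lem:recognize}
The scheme and the states $S_i$ determine whether the assembly is correct and, if so, its state. Both can be computed in time $O(m^4)$, where $m$ is the orbit length of the assembly.
\end{lemma}

\begin{proof}
Put $e=e_1$, so that $S_1$ has orbit length $m/e$. Identify slot $(1,j)$ with the first constituent by means of $\sigma^j$. A set $A\subseteq\Z_m$ then meets this slot in
\[
A_j=\{y\in\Z_{m/e}:j+ey\in A\},
\]
and $O$ misses all slots $(i,j)$ with $i\ge2$. If $A+eg=A$, then $A_j+g=A_j$. If $A$ is a translate of $Q_{m,p}$ and $p\mid e$, then $A_j$ is empty or full. If instead $p\nmid e$, then $A_j$ is a translate of $Q_{m/e,p}$ by \eqref{eq:restrict}. In all these cases each $A_j$ is a test set. By Theorem~\ref{thm:fv}, the given data therefore determine:
\begin{enumerate}
\item[(i)] the type of $(H,O,A)$ whenever $A$ is a test set or $A+eg=A$;
\item[(ii)] the type of $H$ with up to four distinguished sets, each of which is a union of slots or the intersection of such a union with $O$.
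\end{enumerate}

To compute one of these types, replace each slot, with its distinguished sets, by a fixed framed representative of its type. The resulting graph has $O(e)$ vertices. Its size is bounded for tags (a) and (b). For tag (c), list its vertices slot by slot in order of position, with slot $(2,0)$ last. Each initial segment differs from a set of cut-rank at most $D$ by boundedly many vertices, so the rank-width is bounded. Theorem~\ref{thm:mc} gives the type in time $O(e^3)$.

By (i) and Lemma~\ref{lem:adm}, we can decide admissibility and find the state. Suppose that the assembly is admissible. For tag (a), use (ii) to test whether every $X_i$ is an atom. This suffices because $\sigma$ permutes the atoms. For tag (b), test whether $X_1$ is a singleton.

For tag (c), let $\chi(x)=ax\bmod e$. We must first decide whether $\chi$ is preferred. By (i), we know which $\chi_{m,p}$ have width at most $L$. If there are any, then we know the preferred winding. Suppose there are none. By (i), we can test whether $\|\chi\|\le K$, and if not then $\chi$ is not preferred.

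Suppose then that $\|\chi\|\le K$. We claim that every winding of width at most $K$ has modulus dividing $eg$. Otherwise Lemma~\ref{lem:compete} shows that $f\le L$ on every union of fibers of $\chi$. For a prime $p\mid e$, the set $Q_{m,p}$ is such a union, so $\|\chi_{m,p}\|\le L$, a contradiction. There are at most $eg$ windings with modulus dividing $eg$, and their arcs satisfy $A+eg=A$. By (i), we can test each of them, using one arc apiece. This decides whether $\chi$ is preferred.

If it is, the slots form its flower exactly when $X_1=P_0$. By Definition~\ref{def:flower}, we have $P_0=\Lambda(A)\setminus\Lambda(A')$, where $A$ is an arc of $\chi$ and $A'$ is an arc or empty. Slot $(1,j)$ meets $O$ in $\chi^{-1}(aj)$. So (ii) gives the type of $(H,O,A,A',X_1)$, which decides this last condition.

In all we have computed $O(m)$ types, each in time $O(m^3)$.
\end{proof}

\section{Unlabeled enumeration and the generating function $\widetilde\C(x)$}
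Call a scheme together with states $S_1,\dots,S_s$ a \emph{rule for $S$} if its assemblies are correct and have state $S$. Write $W_S$ for the generating function of the admissible pointed symmetries with state $S$, and likewise $W_U$ for an unpointed state $U$. Let $\delta_S$ be the number of pointed symmetries on $[1]$ with state $S$.

\begin{theorem}\label{thm:system}
For every pointed state $S$ and every unpointed state $U$,
\begin{align}
W_S(x)&=\delta_S\,x+\sum_{\text{rules for }S}\frac1{d(T)}\prod_{i=1}^sW_{S_i}(x^{e_i}),\label{eq:pointed}\\
x\,W_U'(x)&=\sum_{\overline S=U}W_S(x).\label{eq:unpointed}
\end{align}
The series $\widetilde\C(x)$ is the sum of $W_U(x)$ over the states $U$ of rank zero whose type contains $\varphi$.
\end{theorem}

\begin{proof}
Let $n\ge2$. Take each pointed symmetry on $[n]$ with state $S$, and give weight $1/d(T)$ to each presentation of its canonical dissection. By \eqref{eq:d}, each pointed symmetry receives total weight one. Each presentation determines one scheme and one list of states, and by Lemma~\ref{lem:recognize} these form a rule for $S$. Conversely, the same lemma shows that every assembly from a rule for $S$ is such a presentation and determines that rule. Lemma~\ref{lem:assembly} now gives \eqref{eq:pointed}.

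A symmetry on $[n]$ can be pointed in $n$ ways, which gives \eqref{eq:unpointed}. Every member of $\C$ is admissible, so the last assertion is Observation~\ref{obs:burnside}.
\end{proof}

Every rule has $\sum e_i\ge2$, and none of the series has a constant term. The coefficient of $x^n$ in a product in \eqref{eq:pointed} therefore involves only coefficients of degree less than $n$. Only states with $m\le n$ contribute in that degree. By Lemmas~\ref{lem:schemes}, \ref{lem:states} and~\ref{lem:recognize}, they have polynomially many rules, which can be found in polynomial time. So the system can be solved degree by degree. With the operation count and the sampler of Appendix~\ref{c:comp}, we obtain our main result.

\begin{theorem}\label{thm:main}
Let $\C$ be a CMSO-definable class of graphs of bounded clique-width, and let $u_n$ be the number of its unlabeled members with $n$ vertices.
\begin{enumerate}
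\item The numbers $u_1,\dots,u_n$ can be computed with $O(n^7)$ arithmetic operations on integers of $O(n^2)$ bits.
\item If $u_n>0$, a graph whose isomorphism class is exactly uniform among these $u_n$ classes can be generated from fair random bits in expected polynomial time.
\end{enumerate}
The exponents do not depend on $\C$.
\end{theorem}

\section{Special cases}

\subsection{Partial $k$-trees and minor-closed classes}
Rank-width is at most tree-width plus one \cite{oumbw}. A minor-closed class has finitely many excluded minors \cite{rs20}, so it is definable. It has bounded tree-width if it excludes a planar graph \cite{rs5}.

The graphs of rank-width at most $k$ form a definable class, and containing a fixed vertex-minor is a definable property \cite{co}. A vertex-minor-closed class which excludes a circle graph has bounded rank-width \cite{gkmw}. It therefore has finitely many excluded vertex-minors \cite{oumwqo}, and is definable too. We conclude:

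\begin{corollary}
Theorem~\ref{thm:main} applies to each of the following classes, and to its intersection with any definable class:
\begin{enumerate}
\item the graphs of tree-width at most $k$, for any fixed $k$;
\item any minor-closed class which excludes a planar graph;
\item the graphs of rank-width at most $k$, for any fixed $k$;
\item any vertex-minor-closed class which excludes a circle graph.
\end{enumerate}
\end{corollary}

For example, the unlabeled partial $k$-trees which are bipartite blocks, or planar, or $3$-colorable, or perfect, or $j$-connected can all be counted in polynomial time. So can the $k$-trees themselves.

\subsection{Labeled graphs}
The automorphism of an assembly is the identity exactly when all $e_i=1$ and all the constituents carry the identity. The proof of Theorem~\ref{thm:system} therefore remains valid if we count only symmetries with $\sigma=\mathrm{id}$ and keep only the rules with all $e_i=1$. Now $m=1$ throughout, so the system is finite. Storing partial products, we can compute each new degree with $O(n)$ operations. This carries the unweighted count of \cite{zou} from tree-width to clique-width:

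\begin{corollary}
The labeled graphs on $[n]$ in a definable class of bounded clique-width can be counted with $O(n^2)$ arithmetic operations.
\end{corollary}

\appendix
\chapter{Computation with the functional equations}\label{c:comp}

\section{Counting}
We prove Theorem~\ref{thm:main}(1). The algorithm contains a finite amount of data depending only on $\C$. These are the list of admissible types, and a representative of each type of framed graph of rank at most $R$ with at most four distinguished sets.

First list the schemes with $e_1\le n$. By Lemma~\ref{lem:schemes}, this takes time $O(n^6)$. Then proceed by increasing degree, starting from the one-vertex structures. Keep a list of the states whose series have so far acquired a nonzero coefficient, since no other state can contribute to a product in the next degree. Apply Lemma~\ref{lem:recognize} once to each combination of a scheme and listed states whose assembly has orbit length at most $n$.

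For $e_1=e$ there are $O(e)$ schemes. The state $S_1$ has orbit length at most $n/e$, so by Lemma~\ref{lem:states} there are $O(n^2/e^2)$ choices for it. There are boundedly many choices for the other states. The number of combinations is thus
\[
\sum_{e\le n}O(n^2/e)=O(n^2\log n),
\]
and testing them takes time $O(n^6\log n)$.

Each rule involves boundedly many factors. Even if its product is recomputed in every degree, it costs $O(n^3)$ arithmetic operations in all. Equation \eqref{eq:unpointed} requires only additions and a division by the degree. The total is within $O(n^7)$.

A coefficient of degree $t\le n$ is an integer at most $t\cdot t!\,2^{t^2+Rt}$, divided by $t!$. The same bound holds for a product of series, up to a factor $2^{O(t^2)}$. The numbers $d(T)$ are bounded, because \eqref{eq:d} does not involve $e_1$. So all the fractions have a common denominator which is a constant multiple of $n!$, and all the integers have $O(n^2)$ bits. \qed

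\section{Sampling}
We prove Theorem~\ref{thm:main}(2). As Dixon and Wilf observed \cite{dw}, it suffices to generate a uniform pair $(G,\sigma)$ with $G\in\C$ on $[n]$, because every isomorphism class gives $n!$ pairs. Compute the coefficients as above. Choose a rank-zero state $U$ satisfying $\varphi$, with probability proportional to $[x^n]W_U$.

To generate a uniform symmetry of size $t$ and state $U$, choose $S$ with $\overline S=U$ with probability proportional to $[x^t]W_S$. Generate a uniform pointed symmetry with that size and state, and forget the point.

To generate a pointed symmetry of size $t\ge2$ and state $S$, choose a rule for $S$ and sizes $t_i$ with $\sum e_it_i=t$, with probability proportional to
\[
\frac1{d(T)}\prod_i[x^{t_i}]W_{S_i}.
\]
The sizes can be chosen one at a time, using partial products. Generate the constituents recursively and independently, assemble them, and label the result by a uniform bijection with $[t]$. Size one is handled directly.

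By induction and the count in Lemma~\ref{lem:assembly}, each presented structure occurs with probability $1/(d(T)\,t!\,[x^t]W_S)$. Summing over its $d(T)$ presentations shows that the pointed symmetry is uniform.

Sizes decrease strictly along the recursion, and the sizes at any one depth sum to at most $n$. So there are at most $n^2$ calls. Each random choice has rational probabilities with $O(n^2)$ bits, and can be made exactly by rejection from fair bits, with an expected number of trials at most two. \qed

\backmatter
\end{document}
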